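\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bd}{{\bf d}}
\newcommand{\be}{{\bf e}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sI}{\mathsf I}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IGr}{\mathrm{IGr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
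\newcommand{\BM}{\mathrm{BM}}

\begin{document}

\title{Quiver Grassmannians and prehomogeneous vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quiver Grassmannians of an exceptional representation are fibres of the
collapsing of a homogeneous vector bundle over an open orbit. We study such
fibres for an arbitrary prehomogeneous vector space of a connected reductive
group. If the bundle is defined over the real numbers, we prove that they have
no odd cohomology and that all their cohomology classes are of type $(k,k)$.
No classification is used, and the generic stabilizer may be disconnected. For
an arbitrary representation, the same holds for every class with finite
monodromy. We derive a closed formula for the Poincar\'e polynomials and treat
a class of singular fibres containing the degenerate flag varieties of type A.
Applications include the isotropic quiver Grassmannians of rigid orthogonal and
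symplectic representations of any symmetric quiver.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $G$ be a connected reductive complex group, $P$ a parabolic subgroup, $V$ a
representation of $G$ and $U\subset V$ a $P$-stable subspace. Each $v\in V$
defines a projective variety
\[
X_v=\{gP\in G/P:\ g^{-1}v\in U\},
\]
the fibre over $v$ of Kempf's collapsing $G\times^PU\to V$ \cite{Ke}. Quiver
Grassmannians are of this form, and hence so is every projective variety
\cite{Re}. Much better behaviour has been observed when the orbit of $v$ is
open, or when $v$ is a mild degeneration of such a point.

For quivers, an open orbit is a rigid (or exceptional) representation. Its
quiver Grassmannians have no odd cohomology by theorems of Nakajima \cite{Na}
and Qin \cite{Qin}, and this gives positivity for acyclic cluster algebras.
Their cohomology is algebraic \cite{CEFR,Ma}, and they are conjectured to have
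cell decompositions \cite{CEFR}. Cerulli Irelli, Feigin and Reineke \cite{CFR}
constructed cell decompositions for the degenerate fibres
$\Gr_{{\bf dim}\,\sP}(\sP\oplus\sI)$, where $\sP$ is a projective and $\sI$ an
injective representation of a Dynkin quiver. These include the degenerate flag
varieties of type A. Symplectic and orthogonal analogues have been studied for
quivers of type A \cite{BF} and, in the symplectic case, for cyclic quivers
\cite{FLMP}.

The varieties $X_v$ over an open orbit were introduced for general $(G,V)$ by
De Concini, Lusztig and Procesi \cite{DLP}, as building blocks of Springer
fibres. Using classification, they proved that the homology of Springer fibres
is even and algebraic. For other approaches see \cite{Lu,Ka}, and for
cyclically graded Lie algebras see \cite{LY}. A general mechanism for parity
vanishing in equivariant geometry is described in \cite{Vi}.

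It is natural to ask whether the existence of an open orbit is by itself
responsible for these parity theorems. This is easily seen when the stabilizer
of $v$ is connected, as it is for quivers (Remark \ref{ambient}). In general
$X_v$ has cohomology which does not come from $G/P$, there are infinitely many
orbits, and no classification of the pairs $(G,V)$ is available. We answer the
question under a mild condition on $U$.

\subsection{Main results}
We use the split real form of $G$, and call $(G,P,V,U)$ a \emph{real datum} if
$P$, $V$ and $U$ are defined over $\bR$. This is a condition on $U$ alone. It
holds whenever $U$ is a sum of weight spaces, and in all the examples above. We
say that a projective variety has \emph{pure Tate cohomology} if its odd
rational cohomology vanishes and each $H^{2k}$ is purely of Hodge type $(k,k)$.

\begin{thm}\label{A}
Let $(G,P,V,U)$ be a real datum, and suppose that the orbit of $v$ is open in
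$V$. Then $X_v$ has pure Tate cohomology.
\end{thm}

This follows from a statement about all representations. Let $V^\circ\subset V$
be a non-empty Zariski open subset over which the collapsing is smooth.

\begin{thm}\label{B}
Let $(G,P,V,U)$ be a real datum and $v\in V^\circ$. If a non-zero class in
$H^k(X_v,\bC)$ has a finite orbit under $\pi_1(V^\circ,v)$, then $k$ is even
and the class is of type $(k/2,k/2)$.
\end{thm}

The proof is modelled on the classical fact that complex multiplication of an
elliptic curve cannot be defined over $\bR$. On the classes with finite
monodromy, the Hodge projectors commute with the monodromy. By Ginzburg's
theory \cite[Chapter 8]{CG} they are therefore induced by cycles on the
Steinberg variety. That variety has a decomposition into real cells, so the
projectors commute with complex conjugation of $X_v$ for real $v$. But
conjugation exchanges the types $(a,b)$ and $(b,a)$.

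Next we turn to singular fibres. A cocharacter $\lambda$ of $G$ defines
gradings $V=\bigoplus V_m$ and $\g=\bigoplus\g_m$, where $\g$ is the Lie
algebra of $G$. We call $v\in V_0$ \emph{$\lambda$-generic} if $\g_mv=V_m$ for
all $m\ge0$. The representations $\sP\oplus\sI$ are examples, and so are the
nilpotent elements of a reductive Lie algebra.

\begin{thm}\label{C}
Let $(G,P,V,U)$ be a real datum and let $v$ be $\lambda$-generic. Then $X_v$
has pure Tate cohomology. Its Poincar\'e polynomial is given explicitly by
\eqref{sum} and \eqref{formula}, in terms of $\lambda$, the root datum and the
weights of $\g/\fp$ and $V/U$.
\end{thm}

For quivers with an involution in the sense of Derksen and Weyman \cite{DW} we
obtain the following analogue of the theorem of Nakajima and Qin.

\begin{thm}\label{D}
Let $M$ be an orthogonal or symplectic representation of an arbitrary symmetric
quiver $Q$, with $\Ext^1_Q(M,M)=0$. Then every Grassmannian of isotropic
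subrepresentations of $M$ is smooth and has pure Tate cohomology.
\end{thm}

These results concern cohomology with rational coefficients. They fall short of
the cell decomposition conjecture of \cite{CEFR}, which we do not prove. Nor do
we prove that the classes in Theorem \ref{A} are algebraic. For rigid
representations of ordinary quivers and for Springer fibres we only obtain new
proofs of known parity theorems.

\subsection{Outline of the paper}
Section \ref{facts} fixes notation and lists the results from Hodge theory that
we use.\\
Theorems \ref{A} and \ref{B} are proved in Section \ref{conj}.\\
Section \ref{deg} reduces the degenerate fibres to fibres over open orbits.\\
Section \ref{poin} computes Poincar\'e polynomials and completes the proof of
Theorem \ref{C}.\\
Section \ref{app} contains the proof of Theorem \ref{D} and two further
applications.

\section{General facts on collapsings and quiver Grassmannians}\label{facts}

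Varieties are complex, and cohomology has complex coefficients.

\subsection{Collapsings of homogeneous bundles}
Fix the split real form of $G$ and a split maximal torus $T$ with Weyl group
$W$. Every $w\in W$ has a representative $\dot w\in G(\bR)$. All parabolic
subgroups containing $T$ are defined over $\bR$, and every representation of
$G$ has a real form.

\begin{dfn}
A \emph{real datum} $(G,P,V,U)$ consists of a parabolic subgroup $P\supset T$,
a finite dimensional representation $V$ of $G$ defined over $\bR$, and a
$P$-stable subspace $U\subset V$ defined over $\bR$.
\end{dfn}

We choose a Borel subgroup $B$ with $T\subset B\subset P$, and put
\[
E=\{(gP,v)\in G/P\times V:\ v\in gU\},\qquad \pi:E\to V,\quad (gP,v)\mapsto v.
\]
Then $E$ is a vector bundle over $G/P$. The map $\pi$ is projective and
$G$-equivariant, with fibres $X_v$. The fibre $X_v$ is the zero locus of the
section defined by $v$ in the bundle $\cF=G\times^P(V/U)$, and $\pi$ is smooth
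along $X_v$ precisely when this section is transverse.

By generic smoothness, $\pi$ is smooth over some non-empty open set
$V^\circ\subset V$. We allow the fibres over $V^\circ$ to be empty. Otherwise
they have pure dimension $\dim G/P-\dim V/U$. If $V$ has an open orbit, then by
equivariance we may take $V^\circ$ to be that orbit.

\subsection{Quiver Grassmannians}\label{quiver}
Let $Q$ be a finite quiver, $\be\le\bd$ dimension vectors, and $M_i=\bC^{d_i}$.
Put
\[
G_\bd=\prod_{i\in Q_0}\GL(M_i),\qquad
R_\bd=\bigoplus_{\alpha:i\to j}\Hom(M_i,M_j).
\]
Let $P\subset G_\bd$ and $U\subset R_\bd$ consist of the elements preserving
the coordinate subspaces $\bC^{e_i}\subset M_i$. This is a real datum with
$X_M=\Gr_\be(M)$, and $E$ is the universal quiver Grassmannian of
\cite[Section 2.2]{CFR}. The infinitesimal action
\begin{equation}\label{ringel}
\bigoplus_i\End(M_i)\to R_\bd,\qquad
(f_i)\mapsto(f_jM_\alpha-M_\alpha f_i)_{\alpha:i\to j},
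\end{equation}
has cokernel $\Ext^1_Q(M,M)$.

\subsection{Hodge theory}
We need four standard facts. In (H2) and (H3), $f:Y\to S$ is a smooth
projective morphism to a smooth connected variety.
\begin{itemize}
\item[(H1)] Let $X$ be smooth, projective and defined over $\bR$, and let
$c:X(\bC)\to X(\bC)$ be complex conjugation. The $\bC$-linear involution $c^*$
of $H^*(X)$ maps $H^{a,b}$ onto $H^{b,a}$. Indeed, $c$ is antiholomorphic.
\item[(H2)] The Hodge components of a global section of the local system
$R^kf_*\bC$ are again global sections. Every global section comes from the
cohomology of any smooth compactification of $Y$ \cite[4.1.1, 4.1.2]{De}.
\item[(H3)] The local system $R^kf_*\bC$ is semisimple \cite[4.2.6]{De}.
\item[(H4)] The direct image of the constant sheaf on a smooth variety under a
proper morphism is a direct sum of shifted simple perverse sheaves
\cite[6.2.5]{BBD}.
\end{itemize}

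\section{Complex conjugation and Hodge types}\label{conj}

We fix a real datum and write $K=R\pi_*\bC_E$. The cohomology of the stalk of
$K$ at $v$ is $H^*(X_v)$. The letter $c$ denotes complex conjugation on any
variety defined over $\bR$.

\subsection{The Steinberg variety}
Let
\[
Z=E\times_VE=\{(gP,hP,v):\ v\in gU\cap hU\}.
\]
It is well known that $Z$ has a cell decomposition, see for instance \cite{Sa}.
We have to keep track of the real structure.

\begin{lem}\label{cells}
Conjugation acts on the Borel--Moore homology group $H^{\BM}_{2m}(Z)$ as
multiplication by $(-1)^m$.
\end{lem}

\begin{proof}
Let $w$ run over representatives of $W/W_P$, and let $C_w=B\dot wP/P$. There is
a product $N_w\subset B$ of root subgroups such that $n\mapsto n\dot wP$ is an
isomorphism $N_w\to C_w$. Both $N_w$ and this isomorphism are defined over
$\bR$. Let $Z_{w,w'}$ be the set of $(x,y,v)\in Z$ such that $x=n\dot wP$ with
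$n\in N_w$, and $(n\dot w)^{-1}y\in C_{w'}$. Since $N_{w'}$ preserves $U$, the
map
\[
N_w\times N_{w'}\times(U\cap\dot w'U)\to Z_{w,w'},\qquad
(n,n',u)\mapsto(n\dot wP,\ n\dot wn'\dot w'P,\ n\dot wn'u),
\]
is an isomorphism. It is defined over $\bR$ because $U$ is. So the $Z_{w,w'}$
are $c$-stable affine spaces, and they partition $Z$.

Refine the Bruhat order to a total order, and order the pairs $(w,w')$
lexicographically. Then every initial union of the $Z_{w,w'}$ is closed. Hence
the closures of the $m$-dimensional cells give a basis of $H^{\BM}_{2m}(Z)$.
Conjugation maps each such closure antiholomorphically onto itself, and so
multiplies its fundamental class by $(-1)^m$.
\end{proof}

\begin{prop}\label{commute}
Let $\varphi$ be an endomorphism of $K$ in the derived category of sheaves on
$V$, and let $v\in V(\bR)$. Then the operator $\varphi_v$ on $H^*(X_v)$
commutes with $c^*$.
\end{prop}

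\begin{proof}
Since $\pi c=c\pi$, there is a canonical isomorphism $\kappa:c^*K\to K$. At the
fixed point $v$ it induces the involution $c^*$ of $H^*(X_v)$. Conjugation acts
$\bC$-linearly on $\End(K)$ by
$\varphi\mapsto\kappa\circ c^*\varphi\circ\kappa^{-1}$. It suffices to show
that this action is trivial, and then to pass to the stalk at $v$.

Let $N=\dim E$, let $\omega_Y$ denote the dualizing complex of a space $Y$, and
let $p_1:Z\to E$ be the first projection. As in \cite[Section 8.6]{CG},
adjunction for the proper map $\pi$ and base change give
\begin{align*}
\Hom(R\pi_*\bC_E,\,R\pi_*\omega_E[-2N])
&=\Hom(\bC_E,\,\pi^!R\pi_*\omega_E[-2N])\\
&=\Hom(\bC_E,\,Rp_{1*}\omega_Z[-2N])=H^{\BM}_{2N}(Z).
\end{align*}
These identifications depend only on the underlying continuous maps, so they
commute with the homeomorphisms $c$. By Lemma \ref{cells}, $c$ acts on the left
hand side by $(-1)^N$.

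The complex orientation of $E$ is an isomorphism $\bC_E\to\omega_E[-2N]$, and
it identifies the left hand side with $\End(K)$. Conjugation multiplies the
orientation by $(-1)^N$ as well. The two signs cancel.
\end{proof}

Put $\cL^k=(R^k\pi_*\bC)|_{V^\circ}$. This is a local system.

\begin{lem}\label{extend}
Every endomorphism of $\cL^k$ is induced by an endomorphism of $K$.
\end{lem}

\begin{proof}
Decompose $K$ as in (H4). On $V^\circ$, the cohomology sheaves of each summand
are direct summands of local systems, hence local systems. So a summand whose
support is not all of $V$ vanishes on $V^\circ$. Every other summand is a shift
of the intermediate extension of a local system along $j:V^\circ\to V$.
Collecting the summands which sit in degree $k$ on $V^\circ$, we obtain a
direct summand
\[
K_k=j_{!*}(\cL^k[\dim V])[-k-\dim V]
\]
of $K$ which accounts for all of $\cL^k$. Since $j_{!*}$ is a functor, an
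endomorphism of $\cL^k$ extends to $K_k$. We extend it by zero on the other
summands.
\end{proof}

\subsection{Classes with finite monodromy}

\begin{proof}[Proof of Theorem \ref{B}]
The classes with finite orbit form a local subsystem
$\cL_{\rm fin}\subset\cL^k$ with finite monodromy group. It becomes constant on
a connected finite \'etale cover $S\to V^\circ$, and there it is the subsystem
spanned by all global sections of $\cL^k$. Apply (H2) to the pullback of $\pi$
to $S$. It shows that the Hodge decomposition induces a decomposition
\[
\cL_{\rm fin}=\bigoplus_{a+b=k}\cL_{\rm fin}^{a,b}
\]
into locally constant subsheaves. This is a local statement, so it holds on
$V^\circ$.

Fix $(a,b)$. By (H3) there is an endomorphism $\varepsilon$ of $\cL^k$ with
image $\cL_{\rm fin}^{a,b}$. Since $V(\bR)$ is Zariski dense in $V$, we can
choose a real point $v_0\in V^\circ$. By Lemma \ref{extend} and Proposition
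\ref{commute}, the operator $\varepsilon_{v_0}$ commutes with $c^*$. Its image
$L\subset H^{a,b}(X_{v_0})$ therefore satisfies $c^*L=L$. On the other hand,
$c^*L\subset H^{b,a}(X_{v_0})$ by (H1). If $a\ne b$, this forces $L=0$. As
$V^\circ$ is connected, we conclude that $\cL_{\rm fin}^{a,b}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $V^\circ=Gv$. The pullback of $\pi$ along $G\to V^\circ$, $g\mapsto gv$,
is trivialized by $(g,x)\mapsto gx$. So the image of $\pi_1(G)$ in
$\pi_1(V^\circ)$ acts trivially on $H^*(X_v)$. The index of this image is the
number of connected components of the stabilizer $G_v$, which is finite. Thus
Theorem \ref{B} applies to every class.
\end{proof}

\begin{rem}\label{ambient}
Apply (H2) to a smooth compactification of $E$. It shows that the monodromy
invariant classes come from $H^*(E)=H^*(G/P)$. This already proves Theorem
\ref{A} when $G_v$ is connected. The content of the theorem lies in the
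non-trivial representations of $\pi_0(G_v)$. For these the linear structure is
essential: the elliptic curves $y^2=x^3+t$ form an isotrivial family defined
over $\bR$, with finite monodromy on $H^1$.
\end{rem}

\begin{rem}
Theorem \ref{A} also holds for a connected linear algebraic group $G$ which is
not reductive, provided that the datum obtained by restriction to a Levi
subgroup is real. Indeed, the unipotent radical lies in $P$, so this
restriction does not change $\pi$. The proof of finiteness of the monodromy did
not use reductivity.
\end{rem}

Rigidity of the vector $v$ may be replaced by rigidity of the variety $X_v$.

\begin{cor}
Let $(G,P,V,U)$ be a real datum and $v\in V^\circ$. If $H^1(X_v,T_{X_v})=0$,
then $X_v$ has pure Tate cohomology.
\end{cor}

\begin{proof}
After shrinking $V^\circ$ around $v$, the vanishing holds for all fibres. The
derivative of the Hodge filtration is given by the Kodaira--Spencer class
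\cite[Chapter 10]{Vo}, so the Hodge decomposition is locally constant. The
monodromy group then preserves the positive definite Hodge form defined by an
ample class on $G/P$. It also preserves a lattice, so it is finite. Now apply
Theorem \ref{B}.
\end{proof}

In particular, no rigid Calabi--Yau threefold is the transverse zero locus of a
section of a globally generated homogeneous bundle defined over $\bR$ on $G/P$.
To see this, take for $V$ the space of all sections, and for $U$ the sections
vanishing at the base point.

\section{Degenerate fibres}\label{deg}

Let $v$ be $\lambda$-generic. Replacing $(\lambda,v)$ by a conjugate, we assume
that $\lambda$ takes values in $T$. The reduction below follows
\cite[Section 3]{DLP}; see also \cite{GKM}.

Let $G_0\subset G_{\ge0}$ be the Levi subgroup and the parabolic subgroup with
Lie algebras $\g_0$ and $\g_{\ge0}$, and let $W_0$ be the Weyl group of $G_0$.
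By assumption, $G_0v$ is open in $V_0$ and $G_{\ge0}v$ is open in $V_{\ge0}$.
For $w$ in a set of representatives of $W_0\backslash W/W_P$ we have a real
datum
\[
(G_0,\ G_0\cap\dot wP\dot w^{-1},\ V_0,\ V_0\cap\dot wU).
\]
Let $Y_w$ be its fibre over $v$, and put
\[
r_w=\dim(\g/\dot w\fp)_{>0}-\dim(V/\dot wU)_{>0}.
\]
For a variety $X$ with pure Tate cohomology we write
$p_X(q)=\sum_k\dim H^{2k}(X)\,q^k$.

\begin{thm}\label{degenerate}
The variety $X_v$ has pure Tate cohomology, and
\begin{equation}\label{sum}
p_{X_v}(q)=\sum_{w\in W_0\backslash W/W_P}q^{r_w}\,p_{Y_w}(q).
\end{equation}
\end{thm}

\begin{proof}
The orbits $O_w=G_{\ge0}\dot wP/P$ partition $G/P$. Put $S_w=X_v\cap O_w$.
This is the fibre over $v$ of the $G_{\ge0}$-equivariant map
\[
G_{\ge0}\times^{G_{\ge0}\cap\dot wP\dot w^{-1}}(V_{\ge0}\cap\dot wU)
\longrightarrow V_{\ge0}.
\]
The source is smooth and irreducible, so the map is smooth over the open orbit.
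Hence $S_w$ is empty or smooth of pure dimension
$\dim(\g/\dot w\fp)_{\ge0}-\dim(V/\dot wU)_{\ge0}$. We also have
$Y_w=X_v\cap(G_0\dot wP/P)$, and its dimension is given by the same expression
in degree zero.

For $g\in G_{\ge0}$ we have
$\lambda(t)g\dot wP=\lambda(t)g\lambda(t)^{-1}\dot wP$. So the action of
$\lambda$ extends to a morphism $\bC\times O_w\to O_w$, which at $t=0$ retracts
$O_w$ onto $G_0\dot wP/P$. Since $X_v$ is closed and $\lambda$-stable, this
restricts to a deformation retraction of $S_w$ onto $Y_w$. In particular they
are both empty, or else $\dim S_w=\dim Y_w+r_w$. The restriction map
$H^*(S_w)\to H^*(Y_w)$ is an isomorphism of mixed Hodge structures.
Poincar\'e duality on $S_w$ and on $Y_w$ now gives
\[
H^k_c(S_w)\simeq H^{k-2r_w}(Y_w)(-r_w).
\]
By Theorem \ref{A}, this group vanishes for odd $k$ and has type $(k/2,k/2)$
for even $k$.

Order the orbits so that every initial union is closed. By parity, the
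resulting long exact sequences in cohomology with compact supports break into
short exact sequences. Both claims follow.
\end{proof}

\begin{example}
In the setting of Section \ref{quiver}, let $M=\sP\oplus\sI$, and let $\lambda$
have weight $0$ on $\sP$ and weight $1$ on $\sI$. The groups
$\Ext^1_Q(\sP,\sP)$, $\Ext^1_Q(\sI,\sI)$ and $\Ext^1_Q(\sP,\sI)$ vanish, so $M$
is $\lambda$-generic by \eqref{ringel}. The $Y_w$ are the products
$\Gr_{\bf g}(\sP)\times\Gr_{\bf f}(\sI)$ with ${\bf f}+{\bf g}=\be$, and $r_w$
is the Euler form $\langle{\bf g},{\bf dim}\,\sI-{\bf f}\rangle$. We recover
the stratification used in \cite{CFR} to compute the Poincar\'e polynomials of
degenerate flag varieties.
\end{example}

\begin{example}
Some condition on $v$ is necessary, even if $V$ has an open orbit. The group
$\GL_3\times\GL_{10}$ has an open orbit on $10$-tuples of ternary cubics. For a
suitable $U$, the fibre $X_v$ is the common zero locus of the tuple in $\bP^2$.
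For $v=(f,0,\dots,0)$ it can be an elliptic curve.
\end{example}

\section{Poincar\'e polynomials}\label{poin}

By Theorem \ref{A}, the Poincar\'e polynomial of the fibre over an open orbit
agrees with Hirzebruch's $\chi_y$-genus at $y=-q$. So it can be computed on
$G/P$. For computations of characteristic numbers of general quiver flag
varieties in the same spirit, see \cite{Fei}.

Let $\Phi^+$ be the set of weights of $\g/\fb$, and let $\rho$ be their half
sum. Define a linear form $D$ on the group ring of the character lattice of $T$
by
\[
D(e^\mu)=\prod_{\alpha\in\Phi^+}
\frac{\langle\mu+\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.
\]
We apply it coefficientwise to power series in $q$.

\begin{thm}
Let $(G,P,V,U)$ be a real datum, and let $v$ lie in an open orbit. Then
\begin{equation}\label{formula}
p_{X_v}(q)=D\left(\prod_{\alpha}(1-qe^{-\alpha})
\prod_{\mu}\frac{1-e^{-\mu}}{1-qe^{-\mu}}\right),
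\end{equation}
where $\alpha$ runs over the weights of $\g/\fp$ and $\mu$ over the weights of
$V/U$, with multiplicities. In particular, the right hand side is a palindromic
unimodal polynomial with non-negative coefficients.
\end{thm}

\begin{proof}
Put $X=X_v$, and write $\Lambda_t(F)=\sum_kt^k[\Lambda^kF]$ for a vector bundle
$F$. Theorem \ref{A} gives $\chi(X,\Omega_X^k)=(-1)^k\dim H^{2k}(X)$, so
$p_X(q)=\chi(X,\Lambda_{-q}(\Omega_X))$. The section of $\cF$ defining $X$ is
transverse. The conormal sequence and the Koszul resolution of $\cO_X$
therefore yield
\[
p_X(q)=\chi\bigl(G/P,\
\Lambda_{-q}(\Omega_{G/P})\,\Lambda_{-q}(\cF^*)^{-1}\Lambda_{-1}(\cF^*)\bigr).
\]
For any $P$-module $F$ we have
$\chi(G/P,G\times^PF)=\chi(G/B,G\times^BF)$. By the Borel--Weil--Bott theorem
and Weyl's dimension formula, this is the value of $D$ on the character of $F$.
Formula \eqref{formula} follows. The last assertion is the hard Lefschetz
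theorem for $X$.
\end{proof}

Formula \eqref{formula} applies to each $Y_w$ in \eqref{sum}. This completes
the proof of Theorem \ref{C}.

\begin{example}
Let $\GL_3\times\GL_2$ act on pairs $v=(f_1,f_2)$ of ternary quadratic forms,
and let
\[
X_v=\{(x,t)\in\bP^2\times\bP^1:\ t_1f_1(x)+t_2f_2(x)=0\}.
\]
Here $\cF=\cO(2,1)$, and the coefficient of $q$ in \eqref{formula} is
\[
\chi(\cF^{-1})-\chi(\cF^{-2})-\chi(\Omega)+\chi(\Omega\otimes\cF^{-1})
=0+3+2+0=5.
\]
Indeed, for general $v$ the surface $X_v$ is the blow-up of the plane in four
points. They are permuted by $\pi_0(G_v)=S_4$, and only a plane in $H^2(X_v)$
comes from $G/P$.
\end{example}

\section{Symmetric quivers and further applications}\label{app}

\subsection{Isotropic quiver Grassmannians}
A \emph{symmetric quiver} \cite{DW} is a finite quiver $Q$ with an involution
$\sigma$ of vertices and arrows which takes $\alpha:i\to j$ to
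$\sigma\alpha:\sigma j\to\sigma i$. Suppose that $M=\bigoplus_iM_i$ carries a
non-degenerate symmetric or alternating form with $(M_i,M_j)=0$ for
$j\ne\sigma i$. A representation of $Q$ on $M$ is called \emph{orthogonal} or
\emph{symplectic}, respectively, if
\[
(M_\alpha x,y)+(x,M_{\sigma\alpha}y)=0\qquad
(\alpha:i\to j,\ x\in M_i,\ y\in M_{\sigma j}).
\]
Let $\IGr_\be(M)\subset\Gr_\be(M)$ be the variety of subrepresentations on
which the form vanishes. For a representation $N$, let $N^\nabla$ be its dual,
with $N^\nabla_i=N_{\sigma i}^*$ and $N^\nabla_\alpha=-N_{\sigma\alpha}^*$.
Then $N\oplus N^\nabla$ carries a hyperbolic form of either type.

Theorem \ref{D} is the case $N=0$ of the following result. If $Q$ is acyclic
and $N$ is projective, then $N^\nabla$ is injective, and we obtain isotropic
analogues of the varieties of \cite{CFR}.

\begin{thm}
Let $M'$ be an orthogonal or symplectic representation, and let $M$ be the
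orthogonal sum of $M'$ and $N\oplus N^\nabla$. Assume that
$\Ext^1_Q(M',M')=0$ and $\Ext^1_Q(N,M)=0$. Then $\IGr_\be(M)$ has pure Tate
cohomology for all $\be$. If $N=0$, it is smooth.
\end{thm}

\begin{proof}
Choose a homogeneous basis in which the form is the standard split one. Let $G$
be the identity component of the group of isometries in $G_\bd$. It has a
factor $\GL(M_i)$ for each pair $i\ne\sigma i$, and a special orthogonal or
symplectic factor for each $i=\sigma i$. Let $V\subset R_\bd$ be the space of
orthogonal, respectively symplectic, representations.

Consider the variety of graded isotropic subspaces $L$ of dimension vector
$\be$. A pair $i\ne\sigma i$ contributes the variety of flags
$L_i\subset L_{\sigma i}^\perp\subset M_i$, and a vertex $i=\sigma i$
contributes an isotropic Grassmannian. So this variety is a finite disjoint
union of closed $G$-orbits, and each of them contains a coordinate subspace
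$L$. Let $P\subset G$ and $U\subset V$ consist of the elements preserving $L$.
These are real data, and $\IGr_\be(M)$ is the disjoint union of their fibres
over $M$.

Let $\lambda$ act with weights $-1,0,1$ on $N,M',N^\nabla$. It is a cocharacter
of $G$ fixing the point $M\in V$. We have
$\Ext^1_Q(A,A')\simeq\Ext^1_Q(A'^\nabla,A^\nabla)$ for all $A,A'$, and
$M'^\nabla\simeq M'$. So the hypotheses imply that $\Ext^1_Q(M,M)$ vanishes in
all weights $m\ge0$. In other words, \eqref{ringel} is surjective in these
weights.

Taking minus the adjoint defines involutions of both sides of \eqref{ringel},
with fixed spaces $\g$ and $V$. These involutions preserve the weights and
commute with the map. Hence $\g_mM=V_m$ for $m\ge0$, and Theorem
\ref{degenerate} applies. If $N=0$, then $\lambda$ is trivial and the orbit of
$M$ is open, which gives smoothness.
\end{proof}

\subsection{Representations which are rigid up to a change of arrows}
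Let $m_{ij}$ be the number of arrows from $i$ to $j$ in a quiver $Q$. The group
$\prod_{i,j}\GL_{m_{ij}}$ acts on $R_\bd$ by linear substitutions of parallel
arrows. It preserves the subspace $U$ of Section \ref{quiver}, so we may add it
as a factor to both $G_\bd$ and $P$. Theorem \ref{A} then gives the following.

\begin{cor}
If the orbit of $M$ under $G_\bd\times\prod_{i,j}\GL_{m_{ij}}$ is open in
$R_\bd$, then every $\Gr_\be(M)$ has pure Tate cohomology. In particular, every
non-empty $\Gr_\be(M)$ has positive Euler characteristic.
\end{cor}

\begin{example}
Let $Q$ have two vertices and three parallel arrows, and let $\bd=(3,7)$. There
is no rigid representation, because $\langle\bd,\bd\rangle=-5$. A general $M$
is a surjection $\bC^3\otimes\bC^3\to\bC^7$, whose kernel is a general pencil
of $3\times3$ matrices. Such pencils form one orbit under $\GL_3\times\GL_3$,
so the corollary applies. The surface $\Gr_{(2,6)}(M)$ is the blow-up of
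$\Gr_2(\bC^3)$ in the three points given by the singular members of the pencil.
In contrast to the rigid case \cite{CEFR}, its cohomology is not generated by
Chern classes of the tautological bundles.
\end{example}

\subsection{Springer fibres and nilpotent Hessenberg varieties}
The last application contains the parity theorem for Springer fibres, which is
the case $U=\fb$.

\begin{cor}
Let $e\in\g$ be nilpotent, and let $U\subset\g$ be a $B$-stable sum of weight
spaces. Then $\{gB\in G/B:\ \mathrm{Ad}(g)^{-1}e\in U\}$ has pure Tate
cohomology.
\end{cor}

\begin{proof}
Let $G\times\bC^*$ act on $V=\g$, the second factor by scalars, and take
$P=B\times\bC^*$. Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$, with
$h=0$ if $e=0$, and let $\g(m)$ be the eigenspaces of $\mathrm{ad}\,h$. For
$\lambda(t)=(t^h,t^{-2})$ we have $V_m=\g(m+2)$. The map
$\mathrm{ad}\,e:\g(m)\to\g(m+2)$ is surjective for $m\ge0$. So $e$ is
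$\lambda$-generic, and Theorem \ref{degenerate} applies.
\end{proof}

\end{document}
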